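\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{booktabs}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\title{On the Optimality of the Gonnet--Munro Heap Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of comparisons needed to arrange $n$ elements into a binary heap is not known, even asymptotically. Gonnet and Munro~\cite{GM} showed that $1.625n+o(n)$ comparisons suffice in the worst case, and conjectured that their algorithm is optimal. We disprove this conjecture with a deterministic algorithm that makes at most $1.6205n+o(n)$ comparisons. The algorithm converts many binomial trees into heaps at the same time, and moves branches from one tree to another. We also raise the lower bound from the $1.37n$ of Li and Reed~\cite{LR} to $1.39n$, by counting leaves against a randomized adversary.
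\end{abstract}

\section{Introduction}

Let $n$ distinct elements of a linearly ordered set be given. To build a \emph{heap} is to arrange them in a sequence $a_1,\dots,a_n$ such that
$$a_{\lfloor i/2\rfloor}>a_i\qquad(2\le i\le n).$$
We view the positions $1,\dots,n$ as a complete binary tree in which the children of $i$ are $2i$ and $2i+1$. Heaps were introduced by Williams~\cite{Williams}. Building one is the first phase of heapsort and the usual way to initialize a priority queue. We study the problem in the comparison model, where an algorithm learns about the elements only by comparing two of them, and only these comparisons are counted.

For a deterministic algorithm $g$, write $C_g(n)$ for the largest number of comparisons that it makes in building a heap on $n$ elements, and put
$$C(n)=\min_g C_g(n).$$
Floyd's bottom-up method~\cite{Floyd} shows that $C(n)<2n$; its exact worst case is given in~\cite{Suchenek}. Gonnet and Munro~\cite{GM} first link the elements into a binomial tree, which takes about $n$ comparisons, and then convert this tree into a heap with about $5n/8$ more. This gives $C(n)\le\frac{13}{8}n+o(n)$. Later algorithms attain the same bound in place and with few element moves and cache misses~\cite{CEEK,EEK}, but the constant has not been lowered.

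This leads to the question \emph{``is $13/8$ the right constant?''} Gonnet and Munro conjectured that it is (see also~\cite{CEEK,EEK}).

\begin{conjecture}[Gonnet and Munro]\label{conj:GM}
$C(n)=\frac{13}{8}n+o(n)$.
\end{conjecture}

Lower bounds have been sought in two ways. The first is to count heap orderings, which gives
$$C(n)\ge n\sum_{k\ge2}2^{-k}\lg(2^k-1)-o(n)\approx1.3644n,$$
where $\lg=\log_2$~\cite{GM}. The second is to design an adversary. Carlsson and Chen~\cite{CC} announced a bound of about $1.5n$ by this method. Li and Reed~\cite{LR} showed that the argument is incorrect, and proved a lower bound of $1.37n+o(n)$, which is the best one we know of.

\subsection{Our Results}

Our main result is that Conjecture~\ref{conj:GM} is false.

\begin{theorem}\label{thm:upper}
$C(n)\le\frac{3215}{1984}\,n+O(\sqrt n\log n)$. In particular, $C(n)<1.6205n$ for all sufficiently large $n$.
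\end{theorem}

The Gonnet--Munro algorithm turns each binomial tree of 16 elements into a heap of 15 elements, and it needs the sixteenth element elsewhere. We show that four such trees whose spare elements are \emph{not} needed can together save one comparison. We also show that extra spare elements can be supplied at a cost of about a tenth of a comparison each. Since $\frac1{10}<\frac14$, the saving is linear in $n$.

We then improve the lower bound.

\begin{theorem}\label{thm:lower}
$C(n)\ge\frac1{16}\lg(5\cdot10^6)\,n-O(\sqrt n\log n)$. In particular, $C(n)>1.39n$ for all sufficiently large $n$.
\end{theorem}

\subsection{Related work}

The top-down conversion that our algorithm modifies, together with Lemma~\ref{lem:GM} below, is due to Gonnet and Munro~\cite{GM}. Binomial trees come from Vuillemin~\cite{Vuillemin}. The idea of producing many copies of a partial order at once and recycling what is left over is due to Sch\"onhage, Paterson and Pippenger~\cite{SPP}, who used it to find the median. They also compare corresponding non-maximal elements of two isomorphic pieces, as we do. Comparisons with non-maximal elements of a tournament are likewise used in selecting the three largest elements~\cite{Aigner}. Our lower bound adapts the leaf-counting method of Fussenegger and Gabow~\cite{FG}, which Bent and John~\cite{BJ} developed further for the median.

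Heap construction has also been studied in other settings. McDiarmid and Reed~\cite{MR} gave an algorithm with about $1.5212n$ comparisons on average. Brodal and Pinotti~\cite{BP} showed that the smallest comparator networks for the problem have size $\Theta(n\log\log n)$. The problem is a special case of partial order production, for which the general algorithms of Yao~\cite{Yao} and of Cardinal et al.~\cite{CFJJM} do not determine the coefficient of $n$.

\vspace{1em}
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} defines the trees and operations that we use. Section~\ref{sec:transfers} proves two lemmas about moving branches between trees. They are combined in Section~\ref{sec:upper} to prove Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

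An element $x$ \emph{dominates} $y$ if $x>y$ follows by transitivity from the comparisons made so far. A \emph{$k$-heap} is an arrangement of $2^k-1$ elements on the perfect binary tree with $k$ levels in which every element dominates its children. An \emph{ordered pair} consists of two elements one of which dominates the other. We often use the following observation:
\begin{quote}
$(*)$\quad If $x$ dominates $y$, and $z$ is a third element, then $\{x,y,z\}$ forms a 2-heap after $x$ is compared with $z$.
\end{quote}

\begin{definition}\label{def:tree}
A \emph{tree of order $k$} consists of an element, its \emph{root}, and a collection of disjoint trees, its \emph{branches}, whose roots are dominated by the root. The list of orders of the branches must be one of the following:
\begin{enumerate}
\item[(a)] $0,1,\dots,k-1$, in which case the root is called \emph{plain};
\item[(b)] $i,i,i+1,\dots,k-1$, where $k\ge4$ and $1\le i\le k-1$, in which case the root is called \emph{rich}.
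\end{enumerate}
The \emph{order} of an element is the order of the subtree rooted at it. The \emph{weight} of a collection of trees is the sum of the orders of all their elements.
\end{definition}

A tree of order $k$ whose elements are all plain is the binomial tree $B_k$, which has $2^k$ elements. Thus $B_0$ is a single element and $B_1$ is an ordered pair. Every tree of order at most 3 is binomial. A rich root with binomial branches has one more element below it than a plain root of the same order.

To \emph{link} two trees of order $k$, we compare their roots and make the tree with the smaller root a branch of the other. The result is a tree of order $k+1$. A link costs one comparison, raises the weight by one, and does not change which elements are rich. In particular, $B_k$ has weight $2^k-1$.

\begin{lemma}[Gonnet and Munro~\cite{GM}]\label{lem:GM}
\leavevmode
\begin{enumerate}
\item[(a)] One comparison turns $B_3$ into a 3-heap with the same root and one spare element.
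\item[(b)] Five comparisons turn $B_4$ into a 4-heap with the same root and one spare element.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} The branch $B_2$ consists of a 2-heap and one further element, which is the spare. By $(*)$, one comparison makes the branches $B_1$ and $B_0$ into a second 2-heap.

\emph{Part (b).} Apply Part (a) to the branch $B_3$. Link the resulting spare element with the branches $B_0$, $B_1$, $B_2$ in turn. This gives a second $B_3$, to which we apply Part (a) again. The total is $1+3+1=5$.
\end{proof}

The next lemma lets us work with perfect trees in both the upper and the lower bound.

\begin{lemma}\label{lem:shape}
Let $K=\lceil\frac12\lg n\rceil$. The complete binary tree on $n$ positions contains $N=n/2^K+O(1)$ disjoint perfect subtrees with $K$ levels, each consisting of a position and all its descendants. They cover all but $O(\sqrt n)$ positions.
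\end{lemma}

\begin{proof}
The subtree at position $i$ is perfect with $K$ levels exactly when $(i+1)2^{K-1}-1\le n<i2^K$. There are $n/2^K+O(1)$ such $i$. Subtrees of equal size cannot be nested, so they are disjoint. They leave $n-N(2^K-1)=O(n/2^K+2^K)$ positions uncovered.
\end{proof}

\section{Lemmas about transfers}\label{sec:transfers}

Suppose that two roots each have a branch of order $j$. A \emph{transfer of order $j$} links these two branches. The new branch, of order $j+1$, is kept by the root whose branch won the comparison. We call that root the \emph{receiver} and the other the \emph{donor}. We cannot choose the direction of a transfer. However, we only make transfers between two copies of the same structure, so the direction does not matter.

Both lemmas of this section use repeated transfers. In the first, the receivers are matched again. In the second, the donors are matched again.

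\begin{lemma}\label{lem:four}
Twenty comparisons turn four disjoint copies of $B_4$ into four 4-heaps with the same roots, in such a way that the four remaining elements include an ordered pair.
\end{lemma}

Four applications of Lemma~\ref{lem:GM}(b) also cost twenty comparisons. The gain is the ordered pair, which saves one comparison when it is reused. The proof needs a small auxiliary fact.

\begin{lemma}\label{lem:chain}
Two comparisons turn a chain of three elements and a disjoint copy of $B_2$ into a 3-heap.
\end{lemma}

\begin{proof}
Write the chain as $e>f>g$, and write $B_2$ as $p>q>s$, $p>t$. Compare $e$ with $p$.

If $e>p$, then $\{p,q,t\}$ is a 2-heap, and comparing $f$ with $s$ makes $\{f,g,s\}$ a 2-heap. Both are dominated by $e$.

If $p>e$, then $\{e,f,g\}$ is a 2-heap, and comparing $q$ with $t$ makes $\{q,s,t\}$ a 2-heap. Both are dominated by $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
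Number the copies $\nu=1,2,3,4$. In each copy apply Lemma~\ref{lem:GM}(a) to the branch $B_3$, and call the spare element $z_\nu$. This costs 4 comparisons and gives every root its first 3-heap. The root of copy $\nu$ also dominates the following eight elements:
$$p_\nu>q_\nu>s_\nu,\quad p_\nu>t_\nu\ \ (B_2);\qquad u_\nu>v_\nu\ \ (B_1);\qquad w_\nu\ \ (B_0);\qquad z_\nu.$$

We now make three transfers between the elements $p_\nu$. Compare $t_1$ with $t_2$, and $t_3$ with $t_4$. After renumbering, $t_1>t_2$ and $t_3>t_4$. Then compare $q_1$ with $q_3$. After exchanging the numbers $1,2$ with $3,4$ if necessary, $q_1>q_3$. It remains to give every root its second 3-heap.

\emph{Copy 1.} The element $p_1$ dominates $q_1,s_1,q_3,s_3,t_1,t_2$. The set $\{q_1,s_1,q_3\}$ is a 2-heap, and by $(*)$ one comparison makes $\{t_1,t_2,s_3\}$ a 2-heap. So we have a 3-heap with root $p_1$. The ordered pair $u_1>v_1$ and the elements $w_1,z_1$ remain unused.

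\emph{Copies 2, 3 and 4.} Their roots dominate, respectively, the chains
$$p_2>q_2>s_2,\qquad p_3>t_3>t_4,\qquad p_4>q_4>s_4.$$
These chains are disjoint from each other and from the elements used for copy 1. In each of these copies, link $w_\nu$ with $z_\nu$, and link the result with $u_\nu>v_\nu$. This gives a $B_2$. Lemma~\ref{lem:chain} combines it with the chain into a 3-heap, all of whose elements are dominated by the root of the copy. The cost is 4 comparisons per copy.

The total is $4+3+1+3\cdot4=20$.
\end{proof}

The second lemma produces rich roots, which will supply the extra spare elements.

\begin{lemma}\label{lem:rich}
With 31 comparisons, 32 disjoint copies of $B_5$ can be turned into 31 trees of order 5 on the same elements, such that:
\begin{enumerate}
\item[(a)] all 31 roots are rich;
\item[(b)] exactly one other element is rich, and it has order 4 and two branches of order 3;
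\item[(c)] the weight increases by 28.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially all 32 roots are \emph{active}. For $j=0,1,2,3$ in turn, split the active roots into pairs and make a transfer of order $j$ in each pair. Only the donors stay active. The orders of the branches after each round are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
$j$ & number of transfers & receivers & donors\\
\midrule
0 & 16 & $1,1,2,3,4$ & $1,2,3,4$\\
1 & 8 & $2,2,3,4$ & $2,3,4$\\
2 & 4 & $3,3,4$ & $3,4$\\
3 & 2 & $4,4$ & $4$\\
\bottomrule
\end{tabular}
\end{center}
All branches are binomial, so the 30 receivers are rich roots of trees of order 5.

Two active roots remain, each with a single branch $B_4$. Compare them, and call the larger $x$ and the smaller $x'$. The branch of $x'$ is the link of two copies of $B_3$, and $x'$ dominates both of their roots. Regard these as two separate branches of $x'$. Then $x'$ is the rich root of a tree of order 4. Make this tree a branch of $x$. Now $x$ has two branches of order 4, so it is the rich root of a tree of order 5.

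Each of the 30 transfers raises the order of one element by one. In the last step the order of $x'$ falls from 5 to 4, and the order of the root of its former branch falls from 4 to 3. All other original roots end with order 5. So the weight increases by $30-2=28$.
\end{proof}

\section{Upper bounds for $C(n)$}\label{sec:upper}

Algorithm~\ref{alg:convert} converts a tree of order $k\ge4$ into a $k$-heap with the same root. It has two modes. A call in mode \emph{owing} must return a spare element, while a call in mode \emph{free} need not. Some copies of $B_4$ are not converted at once. They are \emph{reserved}, and are later turned into 4-heaps with the same roots.

\begin{algorithm}[ht]
\caption{$\textsc{Convert}(T,\mathit{mode})$, for a tree $T$ of order $k\ge4$ with root $x$}\label{alg:convert}
\begin{algorithmic}
\STATE put $x$ at the top of the $k$-heap under construction
\IF{$k=4$}
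  \IF{$x$ is plain and $\mathit{mode}=\mathit{free}$}
    \STATE reserve $T$
  \ELSE
    \STATE complete the 4-heap by Lemma~\ref{lem:GM}
    \STATE if $\mathit{mode}=\mathit{owing}$, return one spare element
  \ENDIF
\ELSE
  \STATE detach from $x$ a branch $T_1$ of order $k-1$
  \IF{$x$ is plain}
    \STATE $z\leftarrow\textsc{Convert}(T_1,\mathit{owing})$
    \STATE give $x$ the new branch $\{z\}$, of order 0
  \ELSE
    \STATE $\textsc{Convert}(T_1,\mathit{free})$
  \ENDIF
  \STATE link the remaining branches of $x$ into one tree $T_2$ of order $k-1$
  \STATE return the result of $\textsc{Convert}(T_2,\mathit{mode})$
\ENDIF
\end{algorithmic}
\end{algorithm}

We use the algorithm only on trees obtained by linking the trees of Lemma~\ref{lem:rich}. So a rich element of order 4 always has two branches $B_3$. For such a root, ``complete the 4-heap'' means applying Lemma~\ref{lem:GM}(a) to both branches, at a cost of 2 comparisons. For a plain root it means applying Lemma~\ref{lem:GM}(b). On a binomial tree in mode \emph{owing}, the algorithm is that of Gonnet and Munro.

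\begin{lemma}\label{lem:convert}
\leavevmode
\begin{enumerate}
\item[(a)] Once the reserved trees have been completed, $\textsc{Convert}(T,\mathit{mode})$ has produced a $k$-heap with root $x$. In mode owing it returns an element that is dominated by $x$, has not been placed in a heap, and lies in no reserved tree.
\item[(b)] If $T$ contains $r$ rich elements of order at least 5 and $r'$ rich elements of order 4, then $\textsc{Convert}(T,\mathit{free})$ reserves at least $r-r'$ copies of $B_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} We use induction on $k$. The case $k=4$ follows from Lemma~\ref{lem:GM}. Let $k\ge5$, and consider the branches from which $T_2$ is formed.

If $x$ is plain, their orders are $0,0,1,\dots,k-2$. Here $z$ is dominated by the root of $T_1$, and hence by $x$. If $x$ is rich, either their orders are $i,i,i+1,\dots,k-2$ for some $i\le k-2$, or there is a single branch, of order $k-1$. In every case, repeatedly linking the two branches of smallest order yields one tree of order $k-1$.

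The roots of $T_1$ and $T_2$ are dominated by $x$. By induction the two recursive calls give two $(k-1)$-heaps below $x$, and the second call supplies the spare element if one is required.

\emph{Part (b).} During the conversion, the order of an element of order at least 4 never decreases. In a call with $k\ge5$, every element of $T$ other than $x$ belongs to $T_1$ or $T_2$. In a call with $k=4$, every element other than $x$ has order at most 3. Hence every rich element is the root of exactly one call, and the order of that call is at least the initial order of the element. So at least $r$ calls of order at least 5 have a rich root, and at most $r'$ calls of order 4 have a rich root.

A call of order at least 5 passes its own mode to $T_2$. It calls $T_1$ in mode \emph{free} exactly when its root is rich. Therefore the number of free calls of order 4 is one more than the number of calls of order at least 5 with a rich root. Thus there are more than $r$ free calls of order 4. All but at most $r'$ of them have a plain root, and each of these reserves a copy of $B_4$.
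\end{proof}

We build $K$-heaps in batches of 31, and pass the ordered pairs left by one batch to the next.

\begin{theorem}\label{thm:batch}
Let $K\ge6$. Suppose we are given $32\cdot2^K$ elements, among which there are $m$ disjoint ordered pairs. With at most $3230\cdot2^{K-6}-m$ comparisons we can build 31 disjoint $K$-heaps, in such a way that the unused elements include $15\cdot2^{K-6}$ disjoint ordered pairs.
\end{theorem}

\begin{proof}
Put $G=2^{K-5}$, so that there are $1024G$ elements. We proceed in five steps.
\begin{enumerate}
\item Link the given pairs and single elements into $32G$ copies of $B_5$.
\item Divide these into $G$ groups of 32, and apply Lemma~\ref{lem:rich} to each group.
\item Link the resulting $31G$ trees of order 5 into 31 trees of order $K$.
\item Call $\textsc{Convert}$ in mode \emph{free} on each of these 31 trees.
\item Choose $30G$ of the reserved trees and complete them, four at a time, by Lemma~\ref{lem:four}. Complete the other reserved trees by Lemma~\ref{lem:GM}(b).
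\end{enumerate}

After Step 3 there are at least $31G$ rich elements of order at least 5, and at most $G$ of order 4. By Lemma~\ref{lem:convert}(b), Step 4 reserves at least $30G$ trees. Since $30G=4\cdot15\cdot2^{K-6}$, Step 5 can be carried out, and it leaves $15\cdot2^{K-6}$ ordered pairs. By Lemma~\ref{lem:convert}(a) we obtain 31 $K$-heaps.

To count the comparisons we follow the total weight $W$, with three conventions. The root of a call of order $k$ keeps contributing $k$. When a 4-heap is completed, the weight of the branches of its root is replaced by 16. A returned spare element re-enters with order 0. Initially $W=m$, and the operations have the following effects.
\begin{itemize}
\item Each link in Steps 1, 3 and 4 costs one comparison and raises $W$ by one.
\item The branches of a plain root of order 4 have weight $7+3+1+0=11$. Completing its 4-heap raises $W$ by 5 and costs 5 comparisons. In Lemma~\ref{lem:four}, four such completions raise $W$ by 20 and cost 20 comparisons.
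\item The branches of a rich root of order 4 have weight 14. Completing its 4-heap raises $W$ by 2 and costs 2 comparisons.
\item Each group in Step 2 costs 31 comparisons and raises $W$ by 28.
\end{itemize}
So the number of comparisons is the final value of $W$, minus $m$, plus $3G$. Each $K$-heap arises from $2^{K-k}$ calls of order $k$ for every $4\le k\le K$, and it contains $2^{K-4}$ completed 4-heaps. Its contribution to the final value of $W$ is therefore
$$\sum_{k=4}^{K}k\,2^{K-k}+16\cdot2^{K-4}=\tfrac{13}{8}\,2^K-K-2.$$
The number of comparisons is thus at most
$$31\cdot\tfrac{13}{8}\,2^K+3\cdot2^{K-5}-m=(3224+6)\,2^{K-6}-m.\qedhere$$
\end{proof}

The main theorem now follows by running batches one after another.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $K$ and $N$ from Lemma~\ref{lem:shape}, with $n$ large enough that $K\ge6$. We run batches as long as at least $32\cdot2^K$ elements are unplaced and at least 31 of the $N$ perfect subtrees are empty. Each batch fills 31 empty subtrees. It takes its input from the unplaced elements, and includes the ordered pairs left by the previous batch.

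By Theorem~\ref{thm:batch}, the first batch costs $O(2^K)$ comparisons, and each later batch costs at most $(3230-15)2^{K-6}=3215\cdot2^{K-6}$. There are at most $N/31$ batches, so together they cost at most
$$\frac{N}{31}\cdot3215\cdot2^{K-6}+O(2^K)=\frac{3215}{1984}\,n+O(\sqrt n).$$

When we stop, either fewer than $32\cdot2^K$ elements are unplaced or at most 30 of the subtrees are empty. In both cases only $O(\sqrt n)$ positions are vacant. Put the unplaced elements in these positions arbitrarily. Then process these positions in decreasing order of index with Floyd's sift-down~\cite{Floyd}. This operation turns a subtree whose two child subtrees are heaps into a heap, using at most $2\lg n$ comparisons. The result is a heap on all $n$ elements, and this last phase costs $O(\sqrt n\log n)$ comparisons.
\end{proof}

\section{Lower bounds for $C(n)$}\label{sec:lower}

Our adversary secretly splits the elements into a low class and a high class. It orders the high class at random, and answers comparisons inside the low class by tossing a coin. The key step is to show that no single leaf of the decision tree is then likely to be reached.

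Put $Y=7/4$. For $1\le y\le Y$ define
\begin{equation}\label{eq:f}
f_1(y)=y,\qquad f_{k+1}(y)=\frac14f_k(1)^2+\int_1^yf_k(t)^2\,dt.
\end{equation}

\begin{lemma}\label{lem:adversary}
With $K$ and $N$ as in Lemma~\ref{lem:shape}, we have
$$C(n)\ge N\lg\frac{Y^{2^K-1}}{f_K(Y)}.$$
\end{lemma}

\begin{proof}
Take a decision tree of depth $C(n)$ that builds a heap. We may assume that it never makes a comparison whose outcome is already implied, so every leaf is reached by some input. The output at a leaf is a heap for every linear order consistent with the outcomes on the path to that leaf. Hence, in that output, every parent dominates its children.

Give each element independently the \emph{label} $\max(1,U)$, where $U$ is uniform on $[0,Y]$. Call an element \emph{low} if its label is 1. Almost surely, the other labels are distinct. A comparison between two low elements is answered by a fair coin. In any other comparison, the element with the larger label wins. This defines a random path from the root to a leaf.

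Fix a leaf and its output. Call a labelling \emph{monotone} if no element of the output has a larger label than its parent. Let $e$ be the number of low elements whose parent is also low. Labels never increase along a sequence of wins, so the leaf can be reached only if the labelling is monotone.

Suppose that the leaf can be reached under a given labelling, and let $v$ be a low element with a low parent $u$. There is a sequence of wins leading from $u$ to $v$, and all its elements are low. So $v$ lost a comparison to a low element. Different elements $v$ give different comparisons, so the path contains at least $e$ coin tosses. Given the labels, the leaf is therefore reached with probability at most $2^{-e}$.

Define the \emph{score} of a labelling of a binary tree to be $2^{-e}$ if it is monotone, and 0 otherwise. We have shown that the probability of reaching the leaf is at most the expected score of the output. The score of the output is at most the product of the scores of the $N$ disjoint perfect subtrees, and these scores are independent.

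It remains to compute the expected score of one subtree. A label has distribution $\mu/Y$, where $\mu$ consists of a unit mass at 1 and Lebesgue measure on $(1,Y]$. Consider the perfect tree with $k$ levels. We claim that the integral of the score, with respect to the product of the measures $\mu$, over the labellings whose root label is at most $y$, equals $f_k(y)$.

For $k=1$ the integral is $\mu([1,y])=y$. Consider $k+1$ levels. If the root is low, both its children must be low, and $e$ gains 2. This case contributes $f_k(1)^2/4$. If the root has label $t>1$, the two subtrees contribute $f_k(t)^2$. This is the recurrence~\eqref{eq:f}, so the claim holds.

Every leaf is thus reached with probability at most $\bigl(f_K(Y)/Y^{2^K-1}\bigr)^N$. These probabilities sum to 1, and there are at most $2^{C(n)}$ leaves.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $\alpha_4=1.18\cdot10^{-5}$, $\beta_4=7\cdot10^{-5}$ and $\delta=2\cdot10^{-7}$. Then
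\begin{enumerate}
\item[(a)] $f_4(y)\le\alpha_4y^{15}+\beta_4$ for $1\le y\le Y$;
\item[(b)] $f_k(Y)/Y^{2^k-1}\le2^{k+3}\,\delta^{\,2^{k-4}}$ for all $k\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} From~\eqref{eq:f} we get
$$f_2(y)=\frac{y^3}{3}-\frac1{12},\qquad f_3(y)=\frac{y^7}{63}-\frac{y^4}{72}+\frac{y}{144}+\frac3{448}.$$
Integrating $f_3^2$ gives $f_4(y)=2^{-14}+P(y)-P(1)$, where
\begin{align*}
P(y)={}&\frac{y^{15}}{59535}-\frac{y^{12}}{27216}+\Bigl(\frac1{5184}+\frac1{4536}\Bigr)\frac{y^9}{9}+\frac{y^8}{37632}\\
&-\frac{y^6}{31104}-\frac{y^5}{26880}+\frac{y^3}{62208}+\frac{y^2}{21504}+\frac{9y}{200704}.
\end{align*}
Put $\varphi(y)=f_4(y)-\alpha_4y^{15}$. We have $f_4(Y)=0.05210\ldots$ and $\alpha_4Y^{15}=0.05217\ldots$, so $\varphi(Y)<0$.

Next, $\varphi'(y)=y^{14}\bigl(\psi(y)^2-15\alpha_4\bigr)$, where
$$\psi(y)=\frac{f_3(y)}{y^7}=\frac1{63}-\frac{\tau}{72}+\frac{\tau^2}{144}+\frac3{448}\tau^{7/3},\qquad\tau=y^{-3}.$$
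This is a positive convex function of $\tau$. Its values include $\psi(1)=1/64$ and $\psi(1.1)=0.01279\ldots$, and the latter is less than $\sqrt{15\alpha_4}=0.01330\ldots$. We treat two ranges of $y$.

If $1\le y\le1.1$, convexity gives $\psi(y)\le1/64$. Hence
$$\varphi(y)\le2^{-14}-\alpha_4+\bigl(2^{-12}-15\alpha_4\bigr)\frac{1.1^{15}-1}{15}<6.4\cdot10^{-5}<\beta_4.$$

Now let $1.1\le y\le Y$. By convexity, the set on which $\varphi'<0$ is an interval, and it contains $1.1$. So on $[1.1,Y]$ the function $\varphi$ first decreases and then possibly increases. Therefore $\varphi(y)\le\max\{\varphi(1.1),\varphi(Y)\}<\beta_4$.

\emph{Part (b).} For $k\ge4$ define
$$\alpha_{k+1}=\frac{21\alpha_k^2}{20(2^{k+1}-1)},\qquad\beta_{k+1}=16\beta_k^2.$$
We show by induction that $f_k(1)\le\beta_k$, and that $f_k(y)\le\alpha_ky^{2^k-1}+\beta_k$ on $[1,Y]$. For $k=4$ this follows from $2^{-14}<\beta_4$ and Part (a). For the induction step, $f_{k+1}(1)\le\beta_k^2/4\le\beta_{k+1}$. Moreover, $(u+v)^2\le\frac{21}{20}u^2+21v^2$ and $Y-1=\frac34$, so
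$$f_{k+1}(y)\le\frac{\beta_k^2}{4}+\frac{21}{20}\,\alpha_k^2\,\frac{y^{2^{k+1}-1}}{2^{k+1}-1}+\frac34\cdot21\beta_k^2=\alpha_{k+1}y^{2^{k+1}-1}+\beta_{k+1}.$$

Put $\gamma=\frac{21}{20}\cdot\frac{32}{31}$ and $D_k=\gamma\alpha_k/2^{k+2}$. For $k\ge4$ we have $\alpha_{k+1}\le\gamma\alpha_k^2/2^{k+1}$, and so $D_{k+1}\le D_k^2$. Since $D_4=1.998\ldots\cdot10^{-7}<\delta$, it follows that $\alpha_k\le2^{k+2}\delta^{\,2^{k-4}}$.

Also $16\beta_k=(16\beta_4)^{2^{k-4}}$ and $16\beta_4/Y^{16}=1.44\ldots\cdot10^{-7}<\delta$, which give $\beta_k/Y^{2^k}\le\delta^{\,2^{k-4}}$. Therefore
$$\frac{f_k(Y)}{Y^{2^k-1}}\le\alpha_k+\frac{Y\beta_k}{Y^{2^k}}\le(2^{k+2}+2)\,\delta^{\,2^{k-4}}\le2^{k+3}\,\delta^{\,2^{k-4}}.\qedhere$$
\end{proof}

The two lemmas together give the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:shape}, \ref{lem:adversary} and~\ref{lem:estimate}(b), for large $n$ we have
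$$C(n)\ge\Bigl(\frac{n}{2^K}-O(1)\Bigr)\Bigl(2^{K-4}\lg\frac1\delta-K-3\Bigr)=\frac{\lg(5\cdot10^6)}{16}\,n-O(\sqrt n\log n).$$
Finally, $\frac1{16}\lg(5\cdot10^6)=1.3908\ldots$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the Gonnet--Munro algorithm is not asymptotically optimal, and that
$$1.39n<C(n)<1.6205n$$
for all sufficiently large $n$. We have not determined the true constant, and we do not expect either bound to be tight. Lemma~\ref{lem:four} saves a quarter of a comparison per 4-heap, so on its own it cannot bring the constant below $\frac{13}{8}-\frac1{64}=\frac{103}{64}$, even if rich roots were free. A substantially better algorithm needs another source of savings.

Two questions seem to us the most interesting. The first concerns the bound announced in~\cite{CC}, which remains unproved.

\begin{problem}
Is $C(n)\ge\frac32n-o(n)$?
\end{problem}

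The second arises because our algorithm gains only by building many heaps together, so that it improves on Gonnet and Munro only for large $n$.

\begin{problem}
What is the smallest $k$ for which $C(2^k-1)<\frac{13}{8}2^k-k-2$, where $k\ge3$?
\end{problem}

\end{document}
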